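\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}

\title{\large\bf Closed form of the DMPK equation for non-equivalent channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
The known generalizations of the Dorokhov--Mello--Pereyra--Kumar (DMPK)
equation are closed by decoupling the eigenvalues of the transfer matrix from
its eigenvectors. We obtain an exact closed equation for the eigenvalue
distribution without this step, for arbitrary correlations between channels and
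all three Wigner--Dyson ensembles. Its local part is always the usual DMPK
operator. Non-equivalence of channels enters through a memory kernel, which is
a function of $N$ commuting operators. For strong mixing of channels the first
correction to the DMPK equation is an operator of the fourth order with three
coefficients. We calculate them for an arbitrary backscattering correlator and
bound the error. For long systems, with no restriction on the strength of
disorder, we prove that the Gaussian laws with additional parameters, predicted
by the earlier generalizations, are exact only if they reduce to the usual one.
\end{quote}

\head{1. Introduction}

Transport through a disordered wire with $N$ channels is governed by $N$
parameters $\lambda_i$ of its transfer matrix. The DMPK equation \cite{D,MPK}
gives the dependence of their joint distribution $P\{\lambda\}$ on the length
$L$ (see the review \cite{Been}). This equation is closed because a thin slice
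of the wire is supposed to scatter isotropically. For non-isotropic models one
has a diffusion equation for the whole transfer matrix
\cite{D88,MT,CB,End,BBR}, in which the $\lambda_i$ are coupled to the
eigenvectors. This coupling is regarded as the obstacle to an equation for the
$\lambda_i$ alone \cite{GG}.

Closed equations for non-equivalent channels were proposed by Muttalib and
co-workers \cite{MK,DMM}, and the most general one by Suslov \cite{S}. It is of
the second order and has a tensor diffusion coefficient. Its diagonal versions
contain free repulsion exponents and additional parameters $\gamma_i$. These
equations leave two problems open. First, their coefficients are averages over
eigenvectors, which the theory does not determine. Second, these averages are
decoupled from $\lambda$. In \cite{S} this happens in Eq.\,18, where the joint
distribution of $\lambda$ and of the eigenvectors is written as a product.
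Without that step the coefficients are conditional averages, i.e. unknown
functions of $\lambda$ and $L$. The recent exact results for multichannel wires
\cite{FLD,Gr} do not meet these problems, since they concern isotropic disorder.

Below we close the equation without decoupling and express it through the
microscopic parameters (Statement 1). We then find its explicit local form for
strong mixing of channels, with an error bound at finite length (Statement 2).
Finally, we obtain a non-perturbative restriction on long systems, which
excludes the additional parameters of \cite{MK,DMM,S} as an exact description
(Statement 3).

The tools are known. Spherical functions were applied to the isotropic equation
in \cite{Huf}, and the projection method is that of \cite{NZ}. Averaged
representations are standard for products of random matrices \cite{BL}; for
$2\times2$ matrices, including the symmetry of the generalized Lyapunov
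exponent, see \cite{CTT}. A similar Weyl symmetry restricts multifractal spectra
\cite{GMZ}. Restoration of isotropy by strong forward scattering is a familiar
idea \cite{D88,MT}, and related limit theorems are proved in \cite{Li}. The
closest work is that of Endesfelder \cite{End}, who derived the Gaussian limit
for non-isotropic wires and proposed the ratio of backward to forward
scattering as an expansion parameter.\footnote{Ref.\,\cite{End} announces a
calculation of the limiting distribution for one model in the two lowest orders.
We have not seen this sequel. For that model it may overlap with our Eq.\,29,
which is a by-product of the present results.}

\head{2. Basic notions}

We take $N\ge2$ and write the transfer matrix in the polar form
$$
T=\begin{pmatrix}u_1&0\\0&v_1\end{pmatrix}
\begin{pmatrix}\sqrt{1+\lambda}&\sqrt\lambda\\
\sqrt\lambda&\sqrt{1+\lambda}\end{pmatrix}
\begin{pmatrix}u&0\\0&v\end{pmatrix},\qquad
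\lambda_i=\sinh^2r_i,\quad r_1\ge\dots\ge r_N\ge0 . \eqno(1)
$$
The conductance is $g=\sum_i(1+\lambda_i)^{-1}$, and $x_i=2r_i$ differs from
$\ln(1+\lambda_i)$ by a bounded quantity. For $p=P/J$ the DMPK equation reads
$$
\frac{\partial p}{\partial L}=\alpha\cD p,\qquad
\cD=\frac1J\sum_i\frac{\partial}{\partial\lambda_i}\lambda_i(1+\lambda_i)J
\frac{\partial}{\partial\lambda_i},\qquad
J=\prod_{i<j}|\lambda_i-\lambda_j|^\beta . \eqno(2)
$$
The general equation of \cite{S} is
$$
\frac{\partial P}{\partial L}=\sigma\sum_i\frac{\partial}{\partial\lambda_i}
\Big[G_i\{\lambda\}P+\frac12\sum_jA_{ij}
\sqrt{\lambda_i(1+\lambda_i)\lambda_j(1+\lambda_j)}\,
\frac{\partial P}{\partial\lambda_j}\Big], \eqno(3)
$$
where $A_{ij}$ and the constants in $G_i$ are fourth moments of $u$ and $v$.
For $\lambda_1\gg\dots\gg\lambda_N\gg1$ it describes diffusion of the $x_i$
with constant coefficients and leads to a Gaussian law. In the diagonal
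versions the $x_i$ are independent, and the simplest of them gives (Eq.\,37 of
\cite{S})
$$
2\langle x_i\rangle/{\rm Var}\,x_i=2\gamma+1+\beta'(N-i) \eqno(4)
$$
with free parameters $\gamma$ and $\beta'$.

For $\beta=1,2,4$ the matrix $T$ belongs to the group $G=Sp(2N,\mathbb R)$,
$SU(N,N)$, $SO^*(4N)$. For $\beta=2$ we drop an overall phase. For $\beta=4$
the blocks have size $2N$, each $\lambda_i$ occurs twice, and $\Tr$ will denote
one half of the trace. The block-diagonal matrices form a connected compact
subgroup $K$, which describes forward scattering. The Lie algebra is
$\fg=\fk+\fp$, where $\fp$ describes backscattering and consists of the matrices
$$
X(z)=\begin{pmatrix}0&z\\z^+&0\end{pmatrix},\qquad
(z,z')={\rm Re}\Tr z^+z' , \eqno(5)
$$
with symmetric, arbitrary or antisymmetric $z$ for $\beta=1,2,4$. We identify
$X(z)$ with $z$. The group $K$ acts on $\fp$ irreducibly, and the real dimension
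of $\fp$ is $2n$, where
$$
n=Nq/2,\qquad q=\beta(N-1)+2;\qquad\mbox{we also set}\quad\rho_i=\beta(N-i)+1 .
$$
Let $\xi_r={\rm diag}(r_i)$; for $\beta=4$ each $r_i$ is multiplied by the
antisymmetric unit $2\times2$ matrix. Then $|\xi_r|^2=\sum r_i^2$ and
$T\in Ke^{X(\xi_r)}K$.

The general homogeneous wire with Gaussian white noise disorder is described by
the Stratonovich equation and its generator
$$
dT=T\circ\Big(X_0\,dL+\sum_{a\ge1}X_a\,dB_a\Big),\quad T|_{L=0}=1,\qquad
\cL=X_0+\frac12\sum_{a\ge1}X_a^2 . \eqno(6)
$$
Here $B_a$ are independent Brownian motions, $X_0,X_1,\dots$ is an arbitrary
finite set in $\fg$, and $X$ acts on functions as
$XF(T)=\partial_tF(Te^{tX})|_{t=0}$. One example is the model of \cite{S}:
reflection occurs independently in each channel, $z_k=-i\sqrt\sigma\,e_{kk}$,
while other $X_a$ lie in $\fk$ and mix the channels. Another example is the
system of coupled chains
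$$
-\psi''+(H_\perp+V)\psi=E\psi , \eqno(7)
$$
where $V$ is a diagonal matrix of independent white noises and $H_\perp$ is a
real hopping matrix on any connected transverse lattice.

We use three facts of harmonic analysis.

(i) \cite{Hel} Let $\cF=K_0\backslash K$, where $K_0$ consists of the elements
of $K$ commuting with all $X(\xi_r)$. The Iwasawa decomposition
$kT\in{\cal N}e^{X(\xi_A)}k'$ defines $A\in\mathbb R^N$ and $k'\in K$. For any
$\nu\in\mathbb C^N$ the first formula in
$$
(\pi_\nu(T)F)(k)=e^{(\rho-\nu)\cdot A}F(k'),\qquad
\varphi_\nu(T)=(\one,\pi_\nu(T)\one) \eqno(8)
$$
defines a representation of $G$ on functions on $\cF$. In the second formula
$\one$ is the constant function, and the scalar product uses the normalized
invariant measure. The representation is unitary for imaginary $\nu$, its
restriction to $K$ does not depend on $\nu$, and
$$
\pi_\nu(X)=\pi_0(X)-(\xi_\nu,{\rm Ad}_k\,z), \eqno(9)
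$$
where $z$ is the $\fp$-part of $X$. The spherical function $\varphi_\nu$
depends only on $\lambda$, and $\varphi_\rho=1$. It does not change under
permutations and sign changes of the $\nu_i$ (the Weyl symmetry). A
distribution of $\lambda$ is determined by the averages of $\varphi_\nu$ with
imaginary $\nu$.

(ii) \cite{Hel} For a polynomial $\Omega$ in the operators $X$, let
$\overline\Omega$ be its average over conjugations by $K$. On functions with
$F(Tk)=F(T)$ the operators $\overline\Omega$ commute. They map functions of
$\lambda$ to functions of $\lambda$, and
$\overline\Omega\varphi_\nu=(\one,\pi_\nu(\Omega)\one)\varphi_\nu$. The
eigenvalue is a Weyl-symmetric polynomial, whose degree does not exceed the
order of $\Omega$. It determines the operator, and every such polynomial occurs.
Thus there are commuting operators $\hat I_{2k}$, symmetric with the weight
$J$, with the eigenvalues\footnote{Explicitly \cite{Op},
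$\hat I_{2k}=\sum_i(D_i^{2k}-\rho_i^{2k})$ with
$D_i=\partial/\partial r_i-\rho_i+\sum_\theta m_\theta\theta_i
(1-e^{-2\theta\cdot r})^{-1}(1-s_\theta)$. Here $\theta$ runs over $e_j\pm e_l$
($j<l$, $m_\theta=\beta$) and $2e_j$ ($m_\theta=1$), and $s_\theta$ is the
reflection of $r$ along $\theta$.}
$$
I_{2k}(\nu)=\sum_i(\nu_i^{2k}-\rho_i^{2k}),\quad k=1,\dots,N;
\qquad\hat I_2=4\cD . \eqno(10)
$$

(iii) \cite{NPP} If $\nu_1>\dots>\nu_N>0$, then
$\varphi_\nu\le{\rm const}(\nu)\,e^{(\nu-\rho)\cdot r}$ for all
$r_1\ge\dots\ge r_N\ge0$.

\head{3. Scheme of derivation}

The change of $\lambda$ caused by a new slice depends on $u$ and $v$, which are
correlated with $\lambda$ through the previous slices. Instead of following
this change, we follow the transform of the distribution,
$$
\hat P(\nu,L)=\langle\varphi_\nu(T_L)\rangle=(\one,S_L\one),\qquad
S_L=\langle\pi_\nu(T_L)\rangle . \eqno(11)
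$$
Slices are independent and $\pi_\nu$ is a representation. Hence $S_L$ is a
semigroup with the generator $H=\pi_\nu(\cL)$, and different $\nu$ are not
coupled, whatever the anisotropy. For each $\nu$ the component of $S_L\one$
along $\one$ describes $P\{\lambda\}$. The orthogonal component carries the
information on the eigenvectors. It obeys a linear equation and can be
eliminated exactly.

The result is strongly restricted by symmetry. Every term of the equation must
be Weyl-symmetric, and it must vanish at $\nu=\rho$ because probability is
conserved. The only such polynomial of degree two is $I_2$, up to a factor. In
degree four there are only $I_2$, $I_2^2$ and $I_4$. Thus the many parameters of
the model (6) enter the lowest orders through a few numbers.

\head{4. Exact evolution equation}

Let $Q$ be the projector onto the functions orthogonal to $\one$.

\medskip\noindent{\bf Statement 1.} {\it For any model (6) and all imaginary $\nu$,
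$$
\frac{\partial\hat P(\nu,L)}{\partial L}=\frac\alpha4I_2(\nu)\hat P(\nu,L)
+\int_0^Lm(\nu,L-L')\,\hat P(\nu,L')\,dL',\qquad\hat P(\nu,0)=1, \eqno(12)
$$
$$
\alpha=\frac1n\sum_{a\ge1}|z_a|^2,\qquad
m(\nu,L)=\big(H^+\one,\;e^{L\,QHQ}\,QH\one\big), \eqno(13)
$$
where $z_a$ is the $\fp$-part of $X_a$. The kernel depends on $\nu$ only
through $I_2,\dots,I_{2N}$, and
$$
|m(\nu,L)|\le{\rm const}\,(1+|\nu|^2)^2e^{-\Gamma L},\qquad\Gamma\ge0 . \eqno(14)
$$
If the linear span of $X_a$, $a\ge1$, contains a set of elements $Y_l\in\fk$
generating the Lie algebra $\fk$, then one can take $\Gamma>0$ independent of
$\nu$.}\medskip

Indeed, for imaginary $\nu$ the operators $S_L$ are contractions in $L^2(\cF)$.
All moments of $\|T_L\|$ are finite, so $S_L$ preserves smooth functions, which
therefore form a core for $H$. Write $S_L\one=\hat P\one+F_L$ with $QF_L=F_L$.
Then
$$
\partial_L\hat P=(\one,H\one)\hat P+(H^+\one,F_L),\qquad
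\partial_LF_L=QHQ\,F_L+\hat P\,QH\one,\qquad F_0=0 .
$$
The vector $\one$ lies in the domains of $H$ and $H^+$. Hence $QHQ$ differs from
$H$ by a bounded operator and generates a semigroup. Solving the second equation
and substituting into the first, we obtain the integral term of (12).

By (ii), $(\one,H\one)$ is a Weyl-symmetric polynomial of degree at most two,
and it vanishes at $\nu=\rho$. By (9) and irreducibility of $\fp$, its leading
term is $\frac12\sum_a|z_a|^2\sum_i\nu_i^2/2n$. So it equals $\alpha I_2/4$.
The Laplace transform of (12) expresses $m$ through $\hat P$ and $I_2$, which
proves the Weyl symmetry of $m$.

By (9), the norms of $H\one$ and $H^+\one$ are $O(1+|\nu|^2)$. The operators
$\pi_\nu(X)$ are anti-Hermitian, so that
${\rm Re}(F,HF)=-\frac12\sum_{a\ge1}\|\pi_\nu(X_a)F\|^2\le0$. This gives (14)
with $\Gamma=0$. Under the last assumption the sum dominates a positive multiple
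of $\sum_l\|\pi_0(Y_l)F\|^2$, which does not contain $\nu$. This form has a
discrete spectrum by H\"ormander's theorem \cite{Hor} and vanishes only on
constants. Therefore ${\rm Re}(F,HF)\le-\Gamma\|F\|^2$ for $F=QF$ with some
$\Gamma>0$, and the derivation is complete.

Equation (12) is of the Volterra type. It has a unique solution, which
determines $P\{\lambda\}$ by (i). In the original variables it reads
$$
\frac{\partial p}{\partial L}=\alpha\cD p(L)
+\int_0^Lm(\hat I_2,\dots,\hat I_{2N};L-L')\,p(L')\,dL' , \eqno(15)
$$
where a function of the operators means multiplication of the transform. This
is the exact counterpart of Eq.\,3. Its coefficients are defined by the matrices
$X_a$, and no averages over the unknown eigenvectors appear. The local term
always has the Wigner--Dyson value of $\beta$ and contains no $\gamma_i$.

The continuum limit is not needed for closure. Let the wire consist of
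independent, identically distributed slices of any kind, as in the lattice
Anderson model at arbitrary disorder. Let $S$ be the average of $\pi_\nu$ over
one slice. We insert $1=(1-Q)+Q$ between the factors of $S^L$ and group the terms
by the first occurrence of $1-Q$. This gives
$$
\hat P(\nu,L)=\sum_{k=1}^Lm_k(\nu)\hat P(\nu,L-k),\qquad
m_k=(\one,S(QS)^{k-1}\one). \eqno(16)
$$

\head{5. Local forms}

The description becomes local in two limits: strong mixing of channels and large
length. For the first one we set
$$
\cL=\varepsilon^{-1}\cK+\cB,\qquad\cK=Y_0+\frac12\sum_{l\ge1}Y_l^2,\qquad
0<\varepsilon\le1 . \eqno(17)
$$
Here all $Y_l\in\fk$, those with $l\ge1$ generate $\fk$, and $\cB$ is any
operator of the form (6). Neither $\cK$ nor $\cB$ is supposed to be isotropic.
The memory length $1/\Gamma$ is now $O(\varepsilon)$. In Appendix $A$ we
construct, to all orders, the expansion
$$
\frac{\partial p}{\partial L}=(W_0+\varepsilon W_1+\varepsilon^2W_2+\dots)\,p,
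\qquad W_0=\alpha\cD , \eqno(18)
$$
where $W_j$ is a polynomial in the $\hat I_{2k}$ of order at most $2j+2$.
Equation (18) is to be solved by iterations. Its precise meaning is given by
(20) and (28) below.

\medskip\noindent{\bf Statement 2.} {\it For any model (17),
$$
W_1=a\,\hat I_2(\hat I_2-4q)+b\,\big[\hat I_4-2(q^2+1)\hat I_2\big]
+c\,\hat I_2 . \eqno(19)
$$
Let $f$ be a smooth function of finitely many sums $\sum_i(1+\lambda_i)^{-k}$,
$k=1,2,\dots$, for instance of the conductance. Let $\langle\dots\rangle^0_L$ be
the average over the solution of (2) starting from $\lambda=0$. Then
$$
\big|\langle f\rangle_L-\langle f\rangle^0_L
-\varepsilon L\langle W_1f\rangle^0_L\big|
\le{\rm const}\;\varepsilon^2(1+L)^2 \eqno(20)
$$
with a constant independent of $\varepsilon$ and $L$. If $\cB$ is a pure
backscattering noise with an arbitrary correlator $C$,
$$
\cB=\cB[C]=\sum_{\mu\mu'}C_{\mu\mu'}X(e_\mu)X(e_{\mu'}), \eqno(21)
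$$
where $e_\mu$ is an orthonormal basis of $\fp$, then $a$, $b$, $c$ are given by
Eqs.\,22--24.}\medskip

The traceless part of $C$ splits under $K$ into four components $C_\tau$,
defined in Appendix $B$. The component $C_1$ describes unequal total reflection
in different channels, and $C_2$ is the remaining anisotropy of the correlator
$\langle zz^*\rangle$. The components $C_3$ and $C_4$ make up the correlator
$\langle zz\rangle$. With $\cK$ acting on tensors by commutators, we set
$$
w_\tau=\big(C_\tau,(-\cK)^{-1}C_\tau\big),\qquad y_\tau=w_\tau/d_\tau,\qquad
\kappa=\frac4{\beta(N-2)+4}, \eqno(22)
$$
where $(C,C')=\sum C_{\mu\mu'}C'_{\mu\mu'}$. Only a finite matrix has to be
inverted here, and $w_\tau>0$ unless $C_\tau=0$. Then
$$
\begin{aligned}
a&=-\frac{\kappa}{2N}\,y_1+\frac12\Big(1-\frac1n+\frac\kappa N\Big)y_2
+\frac{\beta y_3+2y_4}{2(\beta+2)},\\
b&=\frac\kappa2\,(y_1-y_2)+\frac{y_3-y_4}{\beta+2},\qquad\quad
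c=\frac{8w_1}{\kappa Nq}.
\end{aligned} \eqno(23)
$$
The dimensions are $d_2=n^2-1-d_1$, $d_3=n(n+1)-d_4$ and
$$
\begin{array}{c|ccc}
&\beta=1&\beta=2&\beta=4\\ \hline
d_1&N^2-1&2(N^2-1)&4N^2-1\\
d_4&N^2(N^2-1)/6&N^2(N-1)^2/2&2\binom{2N}{4}
\end{array} \eqno(24)
$$
The fourth-order part of $W_1$ vanishes only for isotropic $C$ (see Eq.\,$B.2$).
So any anisotropy of the form (21) produces fourth derivatives already in the
first order, and such terms are absent in Eq.\,3.

We turn to long systems, where no small parameter is needed. Call a model (6)
{\it irreducible} if one of the following holds:

(I) the $X_a$ with $a\ge1$ generate $\fg$;

(II) all $X_a$, including $X_0$, generate $\fg$, and some combination
$Z=X_0+\sum_{a\ge1}c_aX_a$ generates a bounded group $e^{tZ}$.

\noindent Any model (17) with $\alpha>0$ satisfies (I), because $\fk$ acts on
$\fp$ irreducibly. The chains (7) satisfy (II) for any energy, any nonzero
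disorder and any dimensionality of the transverse lattice (Appendix $C$).

\medskip\noindent{\bf Statement 3.} {\it (a) For an irreducible model the limit
$$
\Lambda(\nu)=\lim_{L\to\infty}L^{-1}\ln\hat P(\nu,L) \eqno(25)
$$
exists for all real $\nu$. It is real-analytic on the whole of $\mathbb R^N$ and
Weyl-symmetric. For small real $t$, uniformly in $L$,
$$
\ln\langle e^{t\cdot x}\rangle_L=L\,\Lambda(\rho+2t)+O(|t|). \eqno(26)
$$
(b) If $\lim L^{-1}\ln\langle e^{t\cdot x}\rangle_L$ is a quadratic polynomial
near $t=0$, then for some $\alpha'$ it equals
$$
\alpha'\sum_i(\rho_it_i+t_i^2), \eqno(27)
$$
which is the result of the usual DMPK equation.

\noindent(c) For a model (17) with $\alpha>0$, in which the $Y_l$ with $l\ge1$
span $\fk$,
$$
\Lambda(\nu)=\sum_{j\ge0}\varepsilon^jW_j(\nu), \eqno(28)
$$
where $W_j(\nu)$ is the eigenvalue of $W_j$. On any bounded set of complex $\nu$
the series converges uniformly for small enough $\varepsilon$.}\medskip

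The proof is given in Appendix $C$. By (b), a Gaussian law of the kind predicted
by Eq.\,3 can give the true generating function only with equal variances, no
correlations and $2\langle x_i\rangle/{\rm Var}\,x_i=\rho_i$. In Eq.\,4 this
means $\gamma=0$ and $\beta'=\beta$. Other values may fit the first two moments,
but they are necessarily accompanied by non-Gaussian terms of order $L$ in (26).
Semi-transparent contacts, to which the large $\gamma_i$ of \cite{S} are
attributed, do not affect this conclusion. They multiply $T$ by fixed matrices
and so shift each $x_i$ by a bounded amount.

For the model (21), under the assumptions of (c), Eqs.\,19, 26, 28 give the
actual deviations from the usual law. For $L\to\infty$, up to
$O(\varepsilon^2)$,
$$
\frac{\langle x_i\rangle}L=\tilde\alpha\rho_i+8\varepsilon b\rho_i^3,\qquad
\frac{{\rm Cov}(x_i,x_j)}L=(2\tilde\alpha+48\varepsilon b\rho_i^2)\,\delta_{ij}
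+32\varepsilon a\rho_i\rho_j , \eqno(29)
$$
where $\tilde\alpha=\alpha+4\varepsilon[c-4qa-2(q^2+1)b]$.\footnote{As a check,
substitution of (23) for $\beta=1,2$ shows that $w_1$ and $w_2$ drop out of
$\sum_i\langle x_i\rangle$. This agrees with the sum rule obtained in \cite{DMM}
for random phases.} Hence Eq.\,4 is replaced by
$$
\frac{2\langle x_i\rangle}{{\rm Var}\,x_i}
=\rho_i-\varepsilon\chi\rho_i^3+O(\varepsilon^2),\qquad
\chi=\frac{16(a+b)}\alpha\ge0 . \eqno(30)
$$
One parameter describes all $N$ ratios for any anisotropy. The correction is
cubic in the number of the level and has a definite sign. Since
$\ln g=-x_N+O(1)$, we have
${\rm Var}\ln g=-2\langle\ln g\rangle(1+\varepsilon\chi)$ to the same accuracy.
A fit of this relation by Eq.\,4 gives $\gamma=-\varepsilon\chi/2\le0$.

As an example take the diagonal reflection of \cite{S}. Let $Y_0=0$, and let the
$Y_l$ be an orthonormal basis of $u(N)$ for $\beta=1$, or of each of its two
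copies for $\beta=2$. Then $\alpha=2\sigma/q$ and
$$
\chi=\frac{4\sigma N}{(N+1)^2(N+3)^2}\quad(\beta=1),\qquad
\chi=\frac{\sigma(3N^2-1)}{2N^2(N+1)^3}\quad(\beta=2). \eqno(31)
$$
Here $a>0$, so different $x_i$ are positively correlated. For this model, at
small $\varepsilon$, the diagonal versions of Eq.\,3 therefore fail already in
the second moments.

\head{6. Conclusion}

Non-equivalence of channels does not prevent a closed description of
$P\{\lambda\}$. The exact equation (15) consists of the usual DMPK operator and a
memory term. For strong mixing the memory reduces to higher derivatives. The
first correction has the universal form (19), with coefficients calculated from
the disorder correlator. For long irreducible systems, a modification of the
limiting law cannot remain exactly Gaussian.

The results have limits. For a general model the kernel (13) is given by an
operator formula, and its exponential decay is proved only in the presence of
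random forward scattering. The constants in our estimates depend on $N$, so we
make no claim about the limit $N\to\infty$ needed for the Anderson transition. In
the example (31) the relative correction in (30) is of order $(\rho_i/N)^2$ times
$\varepsilon\sigma/N$, the ratio of the backward and forward scattering rates.
This suggests that the lowest levels of a thick wire obey the usual equation even
for comparable rates. A proof would require estimates uniform in $N$.

\begin{center}{\it Appendix A.} Expansion for strong mixing\end{center}

Let $F(Tk)=F(T)$. Then $Y\Omega F=[Y,\Omega]F$ for $Y\in\fk$, so that
$\cK\Omega F=(\cK_{\rm ad}\Omega)F$ with
$\cK_{\rm ad}={\rm ad}\,Y_0+\frac12\sum_l({\rm ad}\,Y_l)^2$. Polynomials $\Omega$
of a bounded order form a finite-dimensional space. In a $K$-invariant scalar
product on it,
$$
(\Omega,\cK_{\rm ad}\Omega)=-\frac12\sum_{l\ge1}\big|[Y_l,\Omega]\big|^2 ,
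\eqno(A.1)
$$
which is negative unless $\Omega$ is $K$-invariant. So on the subspace
$\overline\Omega=0$ the operator $\cK_{\rm ad}$ is invertible, and
$e^{s\cK_{\rm ad}}$ decays exponentially. Positivity of $w_\tau$ also follows
from $(A.1)$. We define
$$
\Omega_0=1,\qquad W_j=\overline{\cB\Omega_j},\qquad
\Omega_{j+1}=(-\cK_{\rm ad})^{-1}
\Big(\cB\Omega_j-\sum_{l=0}^j\Omega_lW_{j-l}\Big). \eqno(A.2)
$$
By induction the bracket has zero average, $\overline{\Omega_j}=0$ for $j\ge1$,
and the orders of $\Omega_j$ and $W_j$ are at most $2j$ and $2j+2$. In each order
of $\varepsilon$, the recursion is equivalent to
$$
\cL\Big(\sum_j\varepsilon^j\Omega_j\Big)F
=\Big(\sum_j\varepsilon^j\Omega_j\Big)\Big(\sum_j\varepsilon^jW_j\Big)F .
\eqno(A.3)
$$
The $W_j$ annihilate constants, so $W_j(\rho)=0$. By (ii), $W_0=\alpha\cD$ as in
Sec.\,4, and $W_1$ is a combination of $\hat I_2^2$, $\hat I_4$, $\hat I_2$. This
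proves (19).

To prove (20) we need bounds on derivatives. The matrix $R=T_{22}^{-1}T_{21}$
has $\|R\|<1$, and $1-R^+R$ has the eigenvalues $(1+\lambda_i)^{-1}$. So $f$ is a
smooth function of $R$ on the closed unit ball. For $X$ with blocks $X_{ij}$,
$$
XR=X_{21}+RX_{11}-X_{22}R-RX_{12}R ,
$$
and hence $\Omega f$ is bounded for every $\Omega$. Let $f_s=e^{sW_0}f$, i.e.
$f_s(T)=\langle f(TT')\rangle$, where $T'$ is the transfer matrix of an isotropic
wire of length $s$. Convolution of $K$-biinvariant measures is commutative
\cite{Hel}, so also $f_s(T)=\langle f(T'T)\rangle$. The operators $\Omega$ commute
with left shifts. Therefore $\sup|\Omega f_s|\le\sup|\Omega f|$ for all $s$.

Set $F_s=(1+\varepsilon sW_1)f_s$ and
$\Phi_s=(1+\varepsilon\Omega_1+\varepsilon^2\Omega_2)F_s$. We have
$\partial_sF_s=(W_0+\varepsilon W_1)F_s-\varepsilon^2sW_1^2f_s$, and $(A.2)$ gives
$$
(\cL-\partial_s)\Phi_s=\varepsilon^2\big(\cB\Omega_2-\Omega_1W_1-\Omega_2W_0
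-\varepsilon\Omega_2W_1\big)F_s
+\varepsilon^2s\,(1+\varepsilon\Omega_1+\varepsilon^2\Omega_2)W_1^2f_s .
$$
The right-hand side is $O(\varepsilon^2(1+s))$ uniformly on $G$. By the It\^o
formula,
$$
\langle\Phi_0(T_L)\rangle-\Phi_L(1)
=\int_0^L\big\langle[(\cL-\partial_s)\Phi_s](T_{L-s})\big\rangle\,ds
=O\big(\varepsilon^2(1+L)^2\big). \eqno(A.4)
$$
A function $F$ of $\lambda$ is invariant under conjugations by $K$, so
$(\Omega F)(1)=(\overline\Omega F)(1)$. Consequently
$\Phi_L(1)=F_L(1)=\langle f+\varepsilon LW_1f\rangle^0_L$. On the other hand,
$$
\langle\Phi_0(T_L)\rangle=\langle f\rangle_L
+\varepsilon\langle(\Omega_1f)(T_L)\rangle+O(\varepsilon^2).
$$
It remains to show that the second average is $O(\varepsilon)$. Put
$\Omega(s)=e^{(L-s)\cK_{\rm ad}/\varepsilon}\Omega_1$ and
$\zeta(s)=\langle(\Omega(s)f)(T_s)\rangle$. Then $\zeta(0)=0$, because
$\overline{\Omega(0)}=0$. The derivative
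$\zeta'(s)=\langle(\cB\Omega(s)f)(T_s)\rangle$ decays exponentially in
$(L-s)/\varepsilon$. So $\zeta(L)=O(\varepsilon)$, and (20) follows from $(A.4)$.

\begin{center}{\it Appendix B.} Calculation of the coefficients\end{center}

We regard $C$ as a real symmetric operator on $\fp$. Its part commuting with
multiplication of $z$ by $i$ is a Hermitian $n\times n$ matrix. This part is the
sum of a multiple of unity, an operator $C_1$ of the form
$$
z\to hz+zh' \eqno(B.1)
$$
and an orthogonal remainder $C_2$. Here $h$, $h'$ are Hermitian and traceless,
with $h'=h^T$ for $\beta=1,4$. The anticommuting part is equivalent to a complex
tensor with the symmetry of $z_{ab}z_{cd}$, and it splits into $C_3+C_4$. For
$\beta=1$, $C_3$ is the totally symmetric part. For $\beta=2$, $C_3$ is the part
symmetric in $a,c$. For $\beta=4$, $C_4$ is the totally antisymmetric part.

By the Littlewood--Richardson rule these four spaces are irreducible and
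inequivalent, with the real dimensions (24). The one exception is the first space
for $\beta=2$. It consists of two inequivalent halves, which are interchanged by
$z\to z^+$ and so enter all formulas below with equal factors.

Let $C'=\sum_\tau C_\tau$ and $\tilde C=(-\cK_{\rm ad})^{-1}C'$. By $(A.2)$,
$\Omega_1=\cB[\tilde C]$ and $W_1=\overline{\cB[C']\cB[\tilde C]}$. Take real
$\nu$, and set $s_k=\sum_i\nu_i^k$, $\xi=\xi_\nu$. By (9), the terms of degree
four in $W_1(\nu)$ are
$$
a s_2^2+b s_4=\int_K({\rm Ad}_kC',\xi\otimes\xi)\,
({\rm Ad}_k\tilde C,\xi\otimes\xi)\,dk=\sum_\tau y_\tau\omega_\tau . \eqno(B.2)
$$
The last step is the Schur orthogonality relation, and $\omega_\tau\ge0$ is the
squared norm of the $\tau$-component of $\xi\otimes\xi$. The choice $\nu=e_1$
gives $a+b\ge0$, as stated in (30).

The commuting and anticommuting parts of $\xi\otimes\xi$ are
$\frac12(\xi\otimes\xi\pm i\xi\otimes i\xi)$. Each has the squared norm $s_2^2/2$.
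The multiple of unity has the squared norm $s_2^2/2n$.

To find $\omega_1$, we maximize the squared overlap of $\xi\otimes\xi$ with the
normalized operators $(B.1)$. The overlap is $\Tr(h\xi\xi^++h'\xi^+\xi)$. Summing
the squares of the eigenvalues $h_i+h'_j$ over the real space $\fp$, we find that
the squared norm of $(B.1)$ equals
$$
2(N+2)\Tr h^2,\qquad2N\Tr(h^2+h'^2),\qquad8(N-1)\Tr h^2
$$
for $\beta=1,2,4$. In all cases this is $(4/\kappa)\Tr(h^2+h'^2)$. The maximum is
reached when $h$ and $h'$ are the traceless parts of $\xi\xi^+$ and $\xi^+\xi$.
Therefore
$$
\omega_1=\frac\kappa2\Big(s_4-\frac{s_2^2}N\Big),\qquad
\omega_2=\frac12\Big(1-\frac1n\Big)s_2^2-\omega_1 . \eqno(B.3)
$$
The tensor $\xi_{ab}\xi_{cd}$ has the squared norm $s_2^2$. Its three projections
named above are
$$
\tfrac13(\xi_{ab}\xi_{cd}+\xi_{ac}\xi_{bd}+\xi_{ad}\xi_{bc}),\qquad
\tfrac12(\xi_{ab}\xi_{cd}+\xi_{cb}\xi_{ad}),\qquad
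\tfrac13(\xi_{ab}\xi_{cd}-\xi_{ac}\xi_{bd}+\xi_{ad}\xi_{bc}).
$$
Their squared norms are $(s_2^2+2s_4)/3$, $(s_2^2+s_4)/2$ and $(s_2^2-s_4)/3$.
With the factor $1/2$ for the anticommuting part, all three cases give
$$
\omega_3=\frac{\beta s_2^2+2s_4}{2(\beta+2)},\qquad
\omega_4=\frac{s_2^2-s_4}{\beta+2}. \eqno(B.4)
$$
Substitution into $(B.2)$ gives $a$ and $b$ of Eq.\,23. No $\omega_\tau$ vanishes
identically, so $a=b=0$ only for $C'=0$.

The coefficient $c$ is fixed at the point $\nu^*=\rho+2e_1$. Since $\rho_1=q-1$,
we have there $I_2=4q$ and $I_4=8q(q^2+1)$, so that $W_1(\nu^*)=4qc$. The function
$\varphi_{\nu^*}$ is the spherical function of the adjoint representation, whose
highest weight is $2e_1$. Explicitly, $\varphi_{\nu^*}=\Tr(TT^+)/2N$. For
$X,X'\in\fp$ this gives $(X^2X'^2\varphi_{\nu^*})(1)=8\Tr(X^2X'^2)/N$. Hence
$$
4qc=\frac8N\Tr M(C')M(\tilde C), \eqno(B.5)
$$
where $M(C)$ is the expression (21) with the matrix product.

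The map $M$ commutes with the action of $K$, and it sends traceless $C$ to
block-diagonal Hermitian matrices with traceless blocks. By Schur's lemma it
vanishes on the components $2,3,4$ and is a multiple of an isometry on the first.
The traceless part of $M(\xi\otimes\xi)=X(\xi)^2$ has the squared norm
$2(s_4-s_2^2/N)=4\omega_1/\kappa$. So the trace in $(B.5)$ equals $4w_1/\kappa$,
which gives $c$.

For the example (31) we have $C=\frac\sigma2\sum_k(ie_{kk})\otimes(ie_{kk})$.
Here $M(C)$ is a multiple of unity, so $C_1=0$, and $C_4=0$ by $(B.4)$. The
remaining norms are
$$
|C_2|^2=\frac{\sigma^2N}8\Big(1-\frac2q\Big),\qquad|C_3|^2=\frac{\sigma^2N}8 .
$$
On a representation of $U(N)$ with the highest weight $(m_i)$, the operator
$-\cK$ equals $\frac12\sum_im_i(m_i+N+1-2i)$. On $C_2$ and $C_3$ this gives
$2(N+1)$ and $2(N+3)$ for $\beta=1$. For $\beta=2$, adding the two copies, it
gives $2N$ and $2(N+1)$. Equations (22)--(24) then lead to (31) and to $a>0$.

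\begin{center}{\it Appendix C.} Long systems\end{center}

Consider $S_L$ on continuous functions on $\cF$. The norm of $\pi_\nu(T)$ is
bounded by a power of $\|T\|$, locally uniformly in complex $\nu$. The moments of
$\|T_L\|$ grow at most exponentially in $L$. So for $\nu$ in a bounded set and
large $s$, the operator
$$
{\cal R}_\nu=\int_0^\infty e^{-sL}S_L\,dL \eqno(C.1)
$$
is analytic in $\nu$. We show that for an irreducible model and real $\nu$ it is
compact and strictly positive.

The algebra $\fg$ is simple, so the ideal generated by the $X_a$ with $a\ge1$ is
all of $\fg$. By H\"ormander's theorem \cite{Hor}, $T_L$ has a density for $L>0$.
Approximating it by smooth densities of compact support, we represent $S_L$ as a
norm limit of smoothing operators. Hence $S_L$ and ${\cal R}_\nu$ are compact.

By the support theorem \cite{SV}, the closure of the union of the supports of all
$T_L$ is a semigroup containing $\exp t(X_0+\sum c_aX_a)$ for all $t\ge0$ and real
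$c_a$. Taking $c_a\to\pm\infty$, we see that it contains $e^{tX_a}$, $a\ge1$, for
both signs of $t$. In case (II) it also contains $e^{tZ}$ for both signs, since a
bounded one-parameter group returns arbitrarily close to unity. In both cases the
semigroup is $G$. So ${\cal R}_\nu F>0$ everywhere if $F\ge0$ and $F\not\equiv0$.

By the Krein--Rutman theorem \cite{KR}, the spectral radius of such an operator is
an isolated, algebraically simple eigenvalue, and it is the only one with a positive
eigenfunction $\psi_\nu$. We normalize $(\one,\psi_\nu)=1$. The eigenvalue and
$\psi_\nu$ are analytic near each real $\nu$ \cite{Kato}. The $S_L$ commute with
${\cal R}_\nu$, so $S_L\psi_\nu=e^{L\Lambda(\nu)}\psi_\nu$, where
$1/(s-\Lambda)$ is this eigenvalue. Now apply the positive operator $S_L$ to
$\psi_\nu/\max\psi_\nu\le\one\le\psi_\nu/\min\psi_\nu$. We find
$$
\big|\ln\hat P(\nu,L)-L\Lambda(\nu)\big|\le
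\ln\frac{\max\psi_\nu}{\min\psi_\nu}. \eqno(C.2)
$$
This proves (25), and $\Lambda$ inherits the Weyl symmetry of $\varphi_\nu$. Since
$\psi_\rho=\one$, the right-hand side is $O(|\nu-\rho|)$.

The function $\delta(t)=\ln\varphi_{\rho+t}-t\cdot r$ is convex in $t$ by (8), and
$\delta(0)=0$. By (iii), at the points $t=\pm e_i/2$ it is bounded above uniformly
in $r$. Convexity gives $\delta(t)\le{\rm const}\,|t|$ for small $t$, and also
$\delta(t)\ge-\delta(-t)$. So $\delta(t)=O(|t|)$ uniformly in $r$. Together with
$(C.2)$ this proves (26).

Letting $t\to0$ in (26), we get
$\langle x_i\rangle=2L\,\partial_i\Lambda(\rho)+O(1)$. For $t$ of order
$L^{-1/2}$ the error in (26) tends to zero. Hence the generating function of
$(x-\langle x\rangle)/\sqrt L$ converges, and so do its moments. In particular,
${\rm Cov}(x_i,x_j)/L\to4\,\partial_i\partial_j\Lambda(\rho)$, which was used in
(29).

Under the assumption of part (b), $\Lambda$ is a quadratic polynomial near $\rho$.
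By analyticity it is the same polynomial on all of $\mathbb R^N$. It is
Weyl-symmetric and vanishes at $\rho$, so $\Lambda=\alpha'I_2/4$. This is (27).

In part (c) the operator $\pi_0(\cK)$ is elliptic on $\cF$ and has the isolated
simple eigenvalue $0$, with the eigenfunction $\one$. The second-order operator
$\pi_\nu(\cB)$ is relatively bounded with respect to it in any Sobolev space. So
$\pi_0(\cK)+\varepsilon\pi_\nu(\cB)$ has an eigenvalue and an eigenfunction which
are analytic in $(\varepsilon,\nu)$ for small $\varepsilon$ and bounded $\nu$
\cite{Kato}. Choosing the Sobolev index large, we see that the eigenfunction is
uniformly close to $\one$. For real parameters it is therefore positive, and the
eigenvalue is $\varepsilon\Lambda(\nu)$. By $(A.3)$, the series
$\sum\varepsilon^j\pi_\nu(\Omega_j)\one$ and $\varepsilon\sum\varepsilon^jW_j(\nu)$
solve the same eigenvalue problem with the same normalization. The perturbation
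series of a simple eigenvalue is unique, which proves (28).

Finally, we check (II) for the chains (7). In the basis $(\psi,\psi')$ let
$X_+(U)$ and $X_-(U)$ have a symmetric matrix $U$ as the only nonzero block, upper
right and lower left respectively. Let $X_d(U)={\rm diag}(U,-U^T)$ for any real
$U$. Up to signs and normalization, $X_0=X_+(1)+X_-(h)$ with $h=H_\perp-E$, and
$X_k=X_-(e_{kk})$. We have
$$
[X_0,X_k]=X_d(e_{kk}),\qquad
\big[X_d(e_{jj}),[X_d(e_{kk}),X_0]\big]=h_{jk}X_-(e_{jk}+e_{kj})\quad(j\ne k).
$$
So the generated algebra contains $X_-(h)$, then $X_+(1)$, and then
$X_+(e_{kk})$. For each bond of the lattice it contains
$[X_+(e_{kk}),X_-(e_{jk}+e_{kj})]=X_d(e_{kj})$. The lattice is connected, so it
contains all $X_d(U)$, and hence all $X_\pm(U)$. Thus it is $\fg$. The combination
$Z=X_0-c\sum_kX_k$ with large $c$ describes a clean system with all channels open,
so $e^{tZ}$ is bounded.

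\begin{thebibliography}{99}\small
\bibitem{D} O. N. Dorokhov, JETP Lett. {\bf 36}, 318 (1982).
\bibitem{MPK} P. A. Mello, P. Pereyra, N. Kumar, Ann. Phys. (N.Y.) {\bf 181}, 290 (1988).
\bibitem{Been} C. W. J. Beenakker, Rev. Mod. Phys. {\bf 69}, 731 (1997).
\bibitem{D88} O. N. Dorokhov, Phys. Rev. B {\bf 37}, 10526 (1988).
\bibitem{MT} P. A. Mello, S. Tomsovic, Phys. Rev. B {\bf 46}, 15963 (1992).
\bibitem{CB} J. T. Chalker, M. Bernhardt, Phys. Rev. Lett. {\bf 70}, 982 (1993).
\bibitem{End} D. Endesfelder, Phys. Rev. B {\bf 53}, 16555 (1996); cond-mat/9603097.
\bibitem{BBR} S. Bachmann, M. Butz, W. De Roeck, arXiv:1204.0823.
\bibitem{GG} D. Gaspard, A. Goetschy, arXiv:2411.10355.
\bibitem{MK} K. A. Muttalib, J. R. Klauder, Phys. Rev. Lett. {\bf 82}, 4272 (1999);
K. A. Muttalib, V. A. Gopar, Phys. Rev. B {\bf 66}, 115318 (2002).
\bibitem{DMM} A. Douglas, P. Marko\v s, K. A. Muttalib, J. Phys. A {\bf 47}, 125103
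(2014); arXiv:1303.5140.
\bibitem{S} I. M. Suslov, JETP {\bf 127}, 131 (2018); arXiv:1703.02387.
\bibitem{FLD} Y. V. Fyodorov, P. Le Doussal, arXiv:2610.27154;
Y. V. Fyodorov, arXiv:2611.21067.
\bibitem{Gr} A. Grabsch, arXiv:2611.34455.
\bibitem{Huf} A. H\"uffmann, J. Phys. A {\bf 23}, 5733 (1990);
M. Caselle, Phys. Rev. Lett. {\bf 74}, 2776 (1995).
\bibitem{NZ} S. Nakajima, Prog. Theor. Phys. {\bf 20}, 948 (1958);
R. Zwanzig, J. Chem. Phys. {\bf 33}, 1338 (1960).
\bibitem{BL} P. Bougerol, J. Lacroix, {\it Products of Random Matrices with
Applications to Schr\"odinger Operators}, Birkh\"auser, 1985.
\bibitem{CTT} J. Vanneste, Phys. Rev. E {\bf 81}, 036701 (2010);
A. Comtet, C. Texier, Y. Tourigny, arXiv:1911.00117.
\bibitem{GMZ} I. A. Gruzberg, A. D. Mirlin, M. R. Zirnbauer, Phys. Rev. B {\bf 87},
125144 (2013).
\bibitem{Li} X.-M. Li, arXiv:1505.06772.
\bibitem{Hel} S. Helgason, {\it Groups and Geometric Analysis}, Academic Press, 1984,
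Chs.\,II, IV, V.
\bibitem{Op} E. M. Opdam, Acta Math. {\bf 175}, 75 (1995).
\bibitem{NPP} E. K. Narayanan, A. Pasquale, S. Pusti, Adv. Math. {\bf 252}, 227 (2014).
\bibitem{Hor} L. H\"ormander, Acta Math. {\bf 119}, 147 (1967).
\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, Proc. Sixth Berkeley Symp. Math.
Statist. Probab., Vol.\,3, 333 (1972).
\bibitem{KR} K. Deimling, {\it Nonlinear Functional Analysis}, Springer, 1985, Sec.\,19.
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators}, Springer,
1976, Ch.\,VII.
\end{thebibliography}

\end{document}
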